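\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\KO{\mathrm{KO}}
\newcommand\KU{\mathrm{KU}}
\newcommand\KSp{\mathrm{KSp}}
\newcommand\BO{\mathrm{BO}}
\newcommand\BSp{\mathrm{BSp}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
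\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A Short Proof that Dirac Indices\\ Determine Real Vector Bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hu proved that real vector bundles over a finite CW-complex $X$ are classified
stably by twisted Dirac indices on finitely many spin (or spin$^h$) manifolds
and $\ZZ_k$-manifolds mapping to $X$. We give a short proof from Bott
periodicity, the Pontryagin--Thom construction and the Atiyah--Patodi--Singer
formula. It shows that every homomorphism from $\KO(X)$ to a cyclic group is
the Dirac index on a single such manifold.
\end{abstract}

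\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper gives a short proof of a theorem of Hu \cite{Hu23}: the stable class
of a real vector bundle over $X$, meaning its class in $\KO(X)$, can be read
off from finitely many Dirac indices, taken on cycles that depend only on $X$.

We first recall the cycles. For $k\ge1$, a \textbf{$\ZZ_k$-manifold} is a
compact manifold $M$ whose boundary is identified with $k$ copies of a closed,
possibly empty, manifold $\beta M$. Identifying the copies with one another
gives a space $\overline M$. Any structure on $M$, such as a spin structure or
a framing, is required to induce the same structure on each copy. To treat
closed manifolds at the same time, we put $\ZZ_0=\ZZ$ and let a
$\ZZ_0$-manifold be a closed manifold. A \textbf{spin $\ZZ_k$-cycle} in $X$ is
a spin $\ZZ_k$-manifold $M$ with a map $f:\overline M\to X$. For $k\ge1$ it is
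also called a \textbf{torsion cycle}.

Suppose $\dim M\equiv4\bmod 8$, and let $E$ be a real vector bundle over $X$.
The Dirac operator of $M$ twisted by $f^*E\otimes\CC$, with the
Atiyah--Patodi--Singer boundary condition, has even index, and we put
\begin{equation}\label{invariant}
\langle M|E\rangle:=\tfrac12\ind(M,f^*E)\in\ZZ_k .
\end{equation}
For $k=0$ this is Hu's \textbf{integer invariant}. For $k\ge1$, divided by $k$
and regarded in $\QQ/\ZZ$, it is his \textbf{angle invariant}. The same formula
gives the invariants of spin$^h$ cycles of dimension $0\bmod 8$; see
Section~\ref{sec:proofs}. Hu also allows cycles of other dimensions, some of
which carry mod $2$ indices called parity invariants. We shall not need them.

\begin{thmx}[{Hu \cite[\S6.3]{Hu23}}]\label{thmA}
Let $X$ be a finite CW-complex or a compact manifold with corners. There are
finitely many spin cycles $M_1,\dots,M_n$ in $X$, closed or torsion, such that
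real vector bundles $E$ and $E'$ over $X$ are stably equivalent if and only if
$\langle M_i|E\rangle=\langle M_i|E'\rangle$ for all $i$. There is also such a
family of spin$^h$ cycles.
\end{thmx}

Since $\KO(X)$ is a finite sum of cyclic groups, the spin case follows from a
more precise statement.

\begin{thmx}\label{thmB}
Let $X$ be a finite CW-complex, let $k\ge0$, and let $\chi:\KO(X)\to\ZZ_k$ be a
homomorphism. There is a spin $\ZZ_k$-cycle $M$ in $X$, of dimension
$4\bmod 8$, such that $\langle M|E\rangle=\chi(E)$ for every real vector bundle
$E$ over $X$.
\end{thmx}

The proof has three steps. First, by duality, $\chi$ is evaluation on a class
in $\KSp_0(X;\ZZ_k)$, and such a class is a framed $\ZZ_k$-manifold $Y$ mapping
to $X$ and carrying a quaternionic bundle $V$, say of rank $r$. Second, we take
$M$ to be the resolved degeneracy locus of $V$. If $Y$ is closed, its index is
computed by one residue. Third, we exchange the roles of the two bundles and
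read $(Y,V,E)$ as a class in $\KO_0(\BSp(r);\ZZ_k)$. Every class in that group
has a closed representative, because the cells of $\BSp(r)$ have dimensions
divisible by $4$. So the closed case implies the general one.

Detecting cohomology classes by their periods over $\ZZ_k$-manifolds is
Sullivan's method (see \cite{MS74}), and the complex analogue of
Theorem~\ref{thmA} is due to Freed \cite{Fre88}. Hu's proof develops index
theory on spin$^h$ manifolds and deduces the spin case from the spin$^h$ case.
Even when it is run directly for spin manifolds (compare \cite[\S5]{Su25}), it
rests on Anderson's duality theorem \cite{And69}, on the Hopkins--Hovey theorem
that spin bordism determines real K-homology \cite{HH92}, on the mod $2$ index
theorem, and on the mod $k$ index theorem of Freed and Melrose \cite{FM92} with
its real refinement by Zhang \cite{Zha96}. We assume none of these. The duality
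is proved directly, the second step replaces the Hopkins--Hovey theorem, and
the third replaces the torsion index theorems. Hu's results on general
cohomology theories and on spin$^h$ geometry are neither used nor reproved.

Several ideas are borrowed. Pairing with symplectic K-homology, and passing
from spin to spin$^h$ by a product with $\HH\PP^1$, come from \cite{Hu23}.
Lemma~\ref{duality} is Anderson's theorem, and our proof is a variant of that
of Freed, Moore and Segal \cite[Proposition~B.11]{FMS07}. The degeneracy locus
is a geometric counterpart of Conner and Floyd's recovery of a quaternionic
bundle from its first Pontryagin class in cobordism \cite{CF66}. Describing
homology classes by triples is in the spirit of \cite{BD82,Jak98}. Proving
index formulas by bordism and Bott periodicity is a classical strategy; see
\cite{BvE16}, and compare \cite{Klo08} for eta invariants in the complex case.

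\subsection{Organization}

Section~\ref{sec2} carries out the first step. Section~\ref{sec3} derives two
properties of the index from the Atiyah--Patodi--Singer formula and carries out
the second step. Section~\ref{sec4} contains the third step, the proofs of both
theorems, and an example.

\section{Periods of real K-theory classes}\label{sec2}

The aim of this section is to represent homomorphisms $\KO(X)\to\ZZ_k$ by
framed manifolds with quaternionic bundles. Write $\ph(x)=\ch(x\otimes\CC)$. We
use Bott periodicity in the following standard form (see \cite{Bot59} and
\cite[\S3]{Ati66}).
\begin{enumerate}[label=(B\arabic*)]
\item For $j=0,\dots,7$ the groups $\pi_j\KO$ are
$\ZZ,\ZZ_2,\ZZ_2,0,\ZZ,0,0,0$, with $\pi_1$ and $\pi_2$ generated by $\eta$ and
$\eta^2$. The $8$-fold periodicity is multiplication by a class
$b\in\widetilde{\KO}(S^8)$ with $\int_{S^8}\ph(b)=1$.
\item The K-theory spectrum $\KSp$ of quaternionic bundles is equivalent to
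$\Sigma^4\KO$ as a $\KO$-module.
\item There is a cofiber sequence
$\Sigma\KO\xrightarrow{\eta}\KO\xrightarrow{c}\KU$, where $c$ is
complexification. On $\pi_4$, the map $c$ sends a generator to twice a
generator.
\end{enumerate}

\subsection{Duality}

Coefficients in an abelian group $\Lambda$ are introduced in a homology theory
$h$ by smashing with a Moore spectrum. There is then an exact sequence
\begin{equation}\label{uct}
0\to h_n(X)\otimes\Lambda\to h_n(X;\Lambda)\to\Tor(h_{n-1}(X),\Lambda)\to0 .
\end{equation}
As $\pi_{-1}\KSp=0$ and $\pi_0\KSp=\ZZ$, generated by $\HH$, we have
$\KSp_0(\pt;\Lambda)=\Lambda$. The Kronecker pairing for the $\KO$-module
$\KSp$ therefore gives a \textbf{period map}
\[
\Phi_\Lambda:\KSp_i(X;\Lambda)\to\Hom(\KO^i(X),\Lambda).
\]

\begin{lemma}\label{duality}
If $X$ is a finite CW-complex and $\Lambda=\QQ$ or $\QQ/\ZZ$, then
$\Phi_\Lambda$ is bijective.
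\end{lemma}

\begin{proof}
Since $\Hom(-,\Lambda)$ is exact, $\Phi_\Lambda$ is a map of homology theories.
By induction on cells and the five lemma, we may assume $X=\pt$. Put
$G_n=\KO_n(\pt;\Lambda)$. By (B1) and (B2) we must show that multiplication
induces a bijection
\[
G_{4-j}\to\Hom(\pi_j\KO,G_4)\qquad(0\le j\le7).
\]
For $j=0,4$ this holds because $G_{4-j}=\pi_{4-j}\KO\otimes\Lambda$ and
$\pi_0\KO\otimes\pi_4\KO\to\pi_4\KO$ is bijective. For the other $j$, both
sides vanish by \eqref{uct}, except when $\Lambda=\QQ/\ZZ$ and $j=1,2$. Then
both sides have order $2$, and we need $\eta:G_3\to G_4$ and
$\eta^2:G_2\to G_4$ to be nonzero. From (B3) we get exact sequences
\[
G_3\xrightarrow{\eta}G_4=\QQ/\ZZ\xrightarrow{2}\QQ/\ZZ,
\qquad
G_2\xrightarrow{\eta}G_3\to\KU_3(\pt;\QQ/\ZZ)=0 .
\]
The first shows that $\eta G_3\neq0$, and the second that
$\eta^2G_2=\eta G_3$.
\end{proof}

\begin{proposition}\label{onto}
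For a finite CW-complex $X$ and $k\ge0$, the period map
$\KSp_0(X;\ZZ_k)\to\Hom(\KO(X),\ZZ_k)$ is surjective.
\end{proposition}

\begin{proof}
There is an exact sequence
$0\to\ZZ_k\xrightarrow{\iota}\Lambda\to\QQ/\ZZ\to0$, with $\Lambda=\QQ$ if
$k=0$ and $\Lambda=\QQ/\ZZ$ otherwise. It is realized by a cofiber sequence of
Moore spectra. Given $\chi:\KO(X)\to\ZZ_k$, Lemma~\ref{duality} provides
$z'\in\KSp_0(X;\Lambda)$ with $\Phi_\Lambda(z')=\iota\chi$. The image of $z'$
in $\KSp_0(X;\QQ/\ZZ)$ has zero periods, so it is zero by the same lemma. Hence
$z'$ lifts to some $z\in\KSp_0(X;\ZZ_k)$, and $\Phi_{\ZZ_k}(z)=\chi$ because
$\iota$ is injective.
\end{proof}

\subsection{Framed cycles}

A $\ZZ_k$-manifold $M$ \textbf{bounds} if there are compact manifolds $W$ and
$R$ with $\partial W=\beta M$ and $\partial R=M\cup(-kW)$. Any structures, maps
and bundles under discussion must extend over $R$ and agree on the $k$ copies
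of $W$. ``Framed'' means stably framed, and $S^8$ has its bounding framing.

The Pontryagin--Thom theorem identifies the bordism theory
$\Omega^{fr}_*(-;\ZZ_k)$ of framed $\ZZ_k$-manifolds with stable homotopy with
$\ZZ_k$ coefficients, as homology theories. Reduction mod $k$ corresponds to
regarding a closed manifold as a $\ZZ_k$-manifold. See
\cite[Chapters~III and~VII]{BRS76}.

\begin{lemma}\label{triples}
Let $h=\KO$ or $\KSp$, and let $B$ be a CW-complex. Consider triples $(Y,g,y)$
in which $Y$ is a framed $\ZZ_k$-manifold of positive dimension divisible by
$8$, $g:\overline Y\to B$ is a map, and $y\in h^0(\overline Y)$. Each triple
defines an element $[Y,g,y]$ of $h_0(B;\ZZ_k)$, every element has this form,
and the following relations give a presentation of this group.
\begin{enumerate}[label=(\alph*)]
\item $[Y,g,y]$ is additive under disjoint union, and is zero if the triple
bounds.
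\item $[Y,g,0]=0$.
\item $[Y,g,y]=[S^8\times Y,\ g\circ\mathrm{pr}_Y,\ b\times y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be $\ZZ\times\BO$ or $\ZZ\times\BSp$ respectively. The $8m$-th space of
the spectrum $h$ is $K$, and the structure map $S^8\wedge K\to K$ represents
the product with $b$. Thus
\[
h_0(B;\ZZ_k)=\varinjlim_m\pi^s_{8m}(K\wedge B_+;\ZZ_k)
=\varinjlim_m
\frac{\Omega^{fr}_{8m}(K\times B;\ZZ_k)}{\Omega^{fr}_{8m}(\pt\times B;\ZZ_k)},
\]
where the second equality uses that $\pt\times B$ is a retract of $K\times B$.
Relation (a) defines the numerator, (b) divides by the denominator, and (c)
passes to the limit.
\end{proof}

We omit $g$ when $B$ is a point. Pairing with $x\in\KO(X)$ is induced by the
map $K\wedge X_+\to K$ that represents the product with $x$. So in this
notation the period map is
\begin{equation}\label{period}
\Phi_{\ZZ_k}[Y,f,y](x)=[Y,\,f^*x\cdot y]\in\KSp_0(\pt;\ZZ_k)=\ZZ_k .
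\end{equation}
When $k=0$ we have, for $y\in\KSp(Y)$,
\begin{equation}\label{closedperiod}
[Y,y]=\frac12\int_Y\ch(y),
\end{equation}
where a quaternionic bundle has the Chern character of its underlying complex
bundle. Indeed, the right side respects (a)--(c), and it equals $1$ on the
generator $[S^8,b\cdot\HH]$ of $\KSp_0(\pt)$.

\section{Dirac operators on degeneracy loci}\label{sec3}

We now turn a framed manifold with a quaternionic bundle into a spin manifold,
and compute its Dirac indices in the closed case. We begin with the analysis
that will be needed.

\subsection{Properties of the index}

Let $M$ be an even dimensional spin $\ZZ_k$-manifold and $F$ a complex vector
bundle over $\overline M$. Choose a Riemannian metric on $M$, and a Hermitian
metric and unitary connection on $F$, which are products near the boundary and
agree on the $k$ copies of $\beta M$. Let $A$ be the induced twisted Dirac
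operator on $\beta M$. The Atiyah--Patodi--Singer formula
\cite[Theorem~4.2 and (4.3)]{APS75} states that the index of the twisted Dirac
operator on $M$, with their boundary condition, is
\begin{equation}\label{aps}
\ind(M,F)=\int_M\hat A(M)\ch(F)-\frac k2\bigl(\eta(A)+\dim_\CC\ker A\bigr).
\end{equation}
Here the integrand is the Chern--Weil form and $\eta(A)$ is the eta invariant.
The case $k=1$ covers all compact manifolds with boundary, and the case $k=0$
is the Atiyah--Singer formula.

For a real bundle $E$ we write $\ind(M,E)=\ind(M,E\otimes\CC)$. If
$\dim M\equiv4\bmod8$, the half-spinor bundles twisted by $E$ have quaternionic
structures. These commute with the Dirac operator and with $A$, and so preserve
the boundary condition. Hence $\ind(M,E)$ and $\dim_\CC\ker A$ are both even.

\begin{lemma}\label{index}
Let $M$ be a spin $\ZZ_k$-manifold of dimension $4\bmod8$, and let $E$ be a
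real vector bundle over $\overline M$.
\begin{enumerate}[label=(\roman*)]
\item The element $\langle M|E\rangle=\frac12\ind(M,E)\in\ZZ_k$ vanishes if
$(M,E)$ bounds, and does not depend on the metrics or the connection.
\item Let $F$ be a complex vector bundle over a closed even dimensional spin
manifold $N$. For the product metrics and connection,
\[
\ind(N\times M,F\boxtimes E)\equiv\ind(N,F)\cdot\ind(M,E)\pmod{2k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\partial W=\beta M$ and $\partial R=M\cup(-kW)$. Extend the
geometric data from $\beta M$ over $W$. In \eqref{aps} the boundary terms for
$M$ and for $kW$ are equal, so
\[
\ind(M,E)-k\ind(W,E)=\int_{\partial R}\hat A(\partial R)\ph(E)=0 .
\]
Since $\ind(W,E)$ is even, $\langle M|E\rangle=0$, whatever data were chosen on
$M$. For independence, apply this to $M\sqcup(-M)$, which bounds, keeping the
data on $-M$ fixed and varying those on $M$.

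(ii) This is the usual product argument for eta invariants. Let $D$ be the
Dirac operator of $N$ twisted by $F$, let $\gamma$ be the grading operator, and
let $d^\pm$ be the dimension of the part of $\ker D$ on which $\gamma=\pm1$.
Put $d=d^+-d^-=\ind(N,F)$. The boundary operator on $N\times\beta M$ is
$A'=D\otimes1+\gamma\otimes A$, and its square is $D^2\otimes1+1\otimes A^2$.
On the orthogonal complement of $\ker(D\otimes1)$ it is therefore injective.
Its spectrum there is symmetric, because it anticommutes with
$\gamma D\otimes1$. On $\ker(D\otimes1)$ it is the sum of $d^+$ copies of $A$
and $d^-$ copies of $-A$. Thus
\[
\eta(A')=d\,\eta(A),\qquad\dim_\CC\ker A'=(d+2d^-)\dim_\CC\ker A .
\]
The integral in \eqref{aps} is multiplied by $\int_N\hat A(N)\ch(F)=d$, so
\[
\ind(N\times M,F\boxtimes E)=d\ind(M,E)-k\,d^-\dim_\CC\ker A .
\]
The last term is divisible by $2k$.
\end{proof}

The index is additive in $M$ and in $E$. So $\langle M|x\rangle$ is defined for
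every $x\in\KO(\overline M)$, and it is a bordism invariant of $(M,x)$. Writing
$b$ as a difference of real bundles and using $\ind(S^8,b)=1$, we obtain from
(ii)
\begin{equation}\label{bott}
\langle S^8\times M\,|\,b\times x\rangle=\langle M|x\rangle .
\end{equation}

\subsection{Quaternionic degeneracy loci}\label{sec:loci}

Let $Y$ be a framed $\ZZ_k$-manifold of dimension $8m>0$, and let $V$ be a
quaternionic bundle of rank $r\ge1$ over $\overline Y$. Let $L$ be the
tautological quaternionic line bundle over $P=\HH\PP^{r-1}$. Over $Y\times P$
consider the real vector bundle
\[
\nu=\Hom_\HH(L,V),
\]
which has rank $4r$ and structure group $\Sp(1)\times\Sp(r)$.

Let $\pm w$ and $\pm w_1,\dots,\pm w_r$ be the Chern roots of $L$ and $V$. As
$\nu\otimes\CC\cong L\otimes_\CC V$, the Chern roots of $\nu\otimes\CC$ are
$\pm(w+w_i)$ and $\pm(w-w_i)$. We orient $P$, and the representation defining
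$\nu$, so that
\[
\int_Pw^{2r-2}=1,\qquad e(\nu)=-\prod_{i=1}^r(w+w_i)(w-w_i),
\]
the second identity being understood universally. Then $P$ has a unique spin
structure, and $\nu$ has a canonical one because $\Sp(1)\times\Sp(r)$ is simply
connected.

\begin{definition}
Choose a section of $\nu$ transverse to zero over $\beta Y\times P$. Extend it
as a product over the $k$ collars, and then to a transverse section over
$Y\times P$. Its zero set $Z=Z(Y,V)$ is the \textbf{degeneracy locus} of $V$.
It is a $\ZZ_k$-manifold of dimension $8m-4$, with the spin structure
determined by
\[
TZ\oplus\nu|_Z\cong(TY\oplus TP)|_Z .
\]
The projection makes $Z$ a spin $\ZZ_k$-cycle in $\overline Y$.
\end{definition}

The name comes from sections induced by a bundle map $\HH^r\to V$. For these, a
point of $Z$ is a point of $Y$ together with a line in the kernel at that
point.

Let $x\in\KO(\overline Y)$. If $(Y,V,x)$ bounds by means of $W$ and $R$, we can
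extend the section transversally over $W\times P$ and then over $R\times P$.
The zero sets show that $(Z,x)$ bounds. By Lemma~\ref{index}(i), therefore,
$\langle Z(Y,V)|x\rangle$ is an additive bordism invariant of $(Y,V,x)$. In
particular it does not depend on the section.

\begin{lemma}\label{residue}
If $Y$ is closed, then
$\displaystyle\ind(Z(Y,V),x)=\int_Y\ph(x)\,\ch(V-\HH^r)$.
\end{lemma}

\begin{proof}
Since $\hat A(Y)=1$ and $Z$ is Poincar\'e dual to $e(\nu)$, formula \eqref{aps}
gives
\begin{equation}\label{push}
\ind(Z,x)=\int_{Y\times P}\ph(x)\,\hat A(P)\,\frac{e(\nu)}{\hat A(\nu)} .
\end{equation}
Put $u=2\cosh w-2=4\sinh^2(w/2)$ and $u_i=2\cosh w_i-2$. Then
\begin{equation}\label{euler}
\frac{e(\nu)}{\hat A(\nu)}
=-\prod_{i=1}^r4\sinh\frac{w+w_i}2\,\sinh\frac{w-w_i}2
=-\prod_{i=1}^r(u-u_i).
\end{equation}
From $TP\oplus\Hom_\HH(L,L)\cong\Hom_\HH(L,\HH^r)$ we get
\[
\hat A(P)=\Bigl(\frac{w/2}{\sinh(w/2)}\Bigr)^{2r}\,\frac{\sinh w}{w}
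=w^{2r-1}u^{-r}\sinh w .
\]
Integration over $P$ extracts the coefficient of $w^{2r-2}$, and
$du=2\sinh w\,dw$. Hence
\[
\int_Pu^j\hat A(P)=\frac12\Res_{w=0}\,u^{j-r}du .
\]
For $j\neq r-1$ the form is exact and this is $0$. For $j=r-1$ it is $1$,
because $u$ has a double zero at $w=0$. So integrating over $P$ in \eqref{push}
extracts the coefficient of $u^{r-1}$ in \eqref{euler}. That coefficient is
$\sum_iu_i=\ch(V-\HH^r)$.
\end{proof}

\section{Characteristic variety theorems}\label{sec4}

It remains to extend Lemma~\ref{residue} to $\ZZ_k$-manifolds. Both theorems
then follow.

\subsection{Reduction to closed manifolds}

\begin{proposition}\label{exchange}
Let $k\ge0$, let $Y$ and $V$ be as in Section~\ref{sec:loci}, and let
$x\in\KO(\overline Y)$. Then
\[
\langle Z(Y,V)|x\rangle=[Y,\ x\cdot(V-\HH^r)]
\quad\text{in }\KSp_0(\pt;\ZZ_k)=\ZZ_k .
\]
\end{proposition}

\begin{proof}
For $k=0$ this is Lemma~\ref{residue} together with \eqref{closedperiod}.
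Reducing mod $k$, we obtain the formula for every $k$ when $Y$ is closed.

Now fix $r$, and let $g:\overline Y\to\BSp(r)$ classify $V$. Regard both sides
as functions of the triple $(Y,g,x)$. We check that they respect the relations
of Lemma~\ref{triples} for $h=\KO$ and $B=\BSp(r)$. For the right side, this
follows from the same relations in $\KSp_0(\pt;\ZZ_k)$. For the left side, (a)
was shown in Section~\ref{sec:loci}, and (b) is clear. Relation (c) follows
from \eqref{bott}, since pulling back the section gives
$Z(S^8\times Y,V)=S^8\times Z(Y,V)$. So both sides define homomorphisms
\[
\KO_0(\BSp(r);\ZZ_k)\to\ZZ_k .
\]

The Schubert cells of $\BSp(r)$ have dimensions divisible by $4$, and
\[
\KO_{-1}(D^{4j},\partial D^{4j})=\pi_{-1-4j}\KO=0
\]
by (B1). Induction over skeleta and passage to the direct limit give
$\KO_{-1}(\BSp(r))=0$. By \eqref{uct}, every element of
$\KO_0(\BSp(r);\ZZ_k)$ is then the reduction of an integral class, and so is
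represented by a triple with $Y$ closed. The two homomorphisms agree on such
triples, so they are equal.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{onto} and Lemma~\ref{triples}, we can write
$\chi=\Phi_{\ZZ_k}[Y,f,y]$ with $f:\overline Y\to X$ and
$y\in\KSp(\overline Y)$. After one application of relation (c), $y$ has virtual
rank zero at every point. Since $\overline Y$ is compact, $y=V-\HH^r$ for a
quaternionic bundle $V$ of some rank $r\ge1$. Let $M=Z(Y,V)$, mapped to $X$ by
the projection followed by $f$. Proposition~\ref{exchange} and \eqref{period}
give
\[
\langle M|E\rangle=[Y,\ f^*E\cdot y]=\chi(E).\qedhere
\]
\end{proof}

For the spin$^h$ case we recall the definitions. A spin$^h$ structure on an
oriented $n$-manifold is a lift of its structure group to
$(\Spin(n)\times\Sp(1))/\{\pm1\}$. For $n\equiv0\bmod8$, its Dirac operator
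acts between the bundles associated with $\Delta^\pm\otimes_\CC\CC^2$, where
$\Delta^\pm$ are the complex half-spin representations and $\CC^2$ is the
standard representation of $\Sp(1)$. These bundles are quaternionic. So
\eqref{invariant} makes sense for spin$^h$ cycles of dimension $0\bmod8$, and
it is independent of the geometric data by the proof of Lemma~\ref{index}(i).
A spin structure and a quaternionic line bundle together determine a spin$^h$
structure, whose Dirac operator is the spin Dirac operator twisted by the
underlying complex bundle of rank $2$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
A compact manifold with corners is homotopy equivalent to a finite CW-complex,
and cycles can be pushed forward along the equivalence. So let $X$ be a finite
CW-complex. Then $\KO(X)$ is finitely generated, and we may choose an
isomorphism
\[
(\chi_1,\dots,\chi_n):\KO(X)\xrightarrow{\ \cong\ }
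\ZZ_{k_1}\oplus\dots\oplus\ZZ_{k_n},\qquad k_i\ge0 .
\]
Theorem~\ref{thmB} provides spin $\ZZ_{k_i}$-cycles $M_i$ with
$\langle M_i|E\rangle=\chi_i(E)$ for all $E$. This proves the spin case.

Now give $\HH\PP^1\times M_i$ the spin$^h$ structure determined by its spin
structure and the tautological bundle $L$, and map it to $X$ through $M_i$. Its
dimension is $0\bmod8$. Since $\ind(\HH\PP^1,L)=\int_{\HH\PP^1}w^2=1$,
Lemma~\ref{index}(ii) gives
\[
\langle\HH\PP^1\times M_i|E\rangle
=\tfrac12\ind(\HH\PP^1\times M_i,L\boxtimes E)
=\langle M_i|E\rangle\quad\text{in }\ZZ_{k_i}.
\]
This proves the spin$^h$ case.
\end{proof}

\begin{remark}
We may take $n$ to be the least number of generators of $\KO(X)$. No smaller
family works, because the invariant of each cycle is a homomorphism from
$\KO(X)$ to a cyclic group.
\end{remark}

\subsection{An example}

The following example shows how an angle invariant can do the work of a parity
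invariant.

\begin{example}[The circle]
Let $T^3$ be the standard flat torus with its translation invariant spin
structure, and let $M=T^3\times[0,1]$. Reflection in the third coordinate
identifies the two boundary components as spin manifolds. Projection to the
first coordinate then makes $M$ a spin $\ZZ_2$-cycle in $S^1$. For a flat real
line bundle $E$ over $S^1$, the integral in \eqref{aps} vanishes and the
spectrum of $A$ is symmetric, so $\ind(M,E)=-\dim_\CC\ker A$. The kernel
consists of the parallel twisted spinors. It has dimension $2$ if $E$ is
trivial and $0$ if $E$ is the M\"obius bundle. Thus
$\langle M|E\rangle\in\ZZ_2$ distinguishes these two bundles, although their
complexifications are isomorphic.
\end{example}

\end{document}
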